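\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Hasse-Schmidt derivations in varying characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 12H05, 03C60; Secondary 13N15, 12L05, 03D15.}
\thanks{\textit{Key words and phrases}. Hasse-Schmidt derivations, separably closed fields, definable sets of primes.}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ll}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
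\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine what can be defined, uniformly in the characteristic, in existentially closed fields with an iterative Hasse-Schmidt derivation. A set of primes is defined by a sentence in the differential fields $(\Ff_p(t)^{\rm sep},d/dt)$ if and only if it is elementary in the sense of Kalm\'ar. It is the set of primes modulo which a fixed system of Hasse-Schmidt differential equations is solvable if and only if it is decidable in space polynomial in $p$. In particular, the sets of the second kind are closed under complement. We also show that the canonical integration of $d/dt$ is uniformly definable, but not by existential formulas.
\end{abstract}

\maketitle

\section{Introduction}
In characteristic $p>0$ a derivation cannot see $p$-th powers, and the usual remedy is to pass to iterative Hasse-Schmidt derivations (\emph{HS-derivations} for short). Matsumura \cite[Theorem 7]{Ma} proved that a derivation of a field is the first term of an iterative HS-derivation exactly when its $p$-th iterate is zero. Hoffmann and Kowalski \cite{HK1} extended this integrability theorem to truncated HS-derivations, with a view to the model theory of such fields \cite{HK2}. By a theorem of Ziegler \cite{Zi}, the existentially closed fields with an iterative HS-derivation are the ones elementarily equivalent to
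$$K_p:=\Ff_p(t)^{\rm sep}$$
with its canonical HS-derivation $(\partial_n)_n$. For each $p$, this structure is decidable.

All these results keep $p$ fixed. A differential equation with integer coefficients, however, can be reduced modulo every prime, and one wants to know at which primes it becomes solvable. The Grothendieck-Katz conjecture \cite{Ka} is the best known question of this kind. Without derivations there is a complete answer. By a theorem of Ax \cite{Ax}, the primes $p$ such that $\Ff_p$ satisfies a given sentence form, up to a finite set, a union of Chebotarev classes of a number field. The same sets appear for the fields $\Ff_p((t))$ \cite{AK} and for algebraically closed fields with the Frobenius map \cite{Hr}.

Chatzidakis and Hrushovski \cite{CH} discovered that differential fields behave differently: the set of sentences true in $(K_p,\partial_1)$ for almost all $p$ is undecidable. This is the earlier result closest to ours. It rules out a description like that of Ax, but it does not say which sets of primes occur. Our main theorem identifies them.

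\begin{theorem}\label{main}
Let $S$ be a set of primes.
\begin{enumerate}
\item There is a sentence in the language of differential rings which holds in $(K_p,\partial_1)$ exactly for $p\in S$ if and only if $S$ is Kalm\'ar elementary, that is, decidable in time bounded by a tower of exponentials of fixed height.
\item There are $m$ and a finite system of polynomial equations over $\Zz$ in
$$t,\qquad x_j,\qquad \partial_1(x_j),\ \partial_p(x_j),\ \ldots,\ \partial_{p^{m-1}}(x_j)$$
which is solvable in $K_p$ exactly for $p\in S$ if and only if ``$p\in S$'' is decidable in space $p^{O(1)}$.
\end{enumerate}
\end{theorem}

\noindent
Solvability in $K_p$ is the same as solvability in some field with a truncated iterative HS-derivation extending that of $\Ff_p(t)$ (Proposition \ref{anyfield}). By (2), the Mersenne primes, the Wieferich primes and the regular primes are each the set of primes at which one fixed system is solvable. It also follows from (2) that for every system there is another one which is solvable at precisely those primes at which the first is not.

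Behind Theorem \ref{main} is a description of all uniformly definable, and of all uniformly Diophantine, families of subsets of $K_p^n$ (Theorem \ref{families}). It has a consequence for integration itself. Each $\partial_{p^m}$ is defined from $\partial_1$ and $t$ by a formula independent of $p$. But for $m\geqslant 1$ no existential formula independent of $p$ defines $\partial_{p^m}$ from $t,\partial_1,\ldots,\partial_{p^{m-1}}$ (Corollary \ref{nouniform}).

Several ingredients are borrowed. We claim no novelty for Lemma \ref{levelone}, which consists of standard identities for the Cartier operator and is in the spirit of \cite{CH}. Proposition \ref{sharp} plays the role of the bounded quantifier theorem of Davis, Putnam and Robinson \cite{DPR}. Computations are coded as in the theorems of Jones-Selman \cite{JS} and Fagin \cite{Fa} on spectra. Proposition \ref{hard} uses the repeated squaring of Savitch \cite{Sa} and Hartmanis-Simon \cite{HaS}. The upper bounds come from comparing Hilbert functions over $K_p$ and over its algebraic closure, with estimates of the kind found by Chardin and Philippon \cite{Ch,CP}.

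Here is the plan. Section \ref{secdef} fixes the notation and the notions of uniformity. In Section \ref{secalg} we build uniform definitions of sequences and of computations. Section \ref{secsolve} gives a decision procedure for polynomial equations over $K_p$. The main theorems are proved in Section \ref{secmain}. Section \ref{secother} discusses other fields and the multiplicative group law, and says what we have not been able to settle.

\section{Definitions and Notation}\label{secdef}
\noindent
We write $K$ for $K_p$ when $p$ is understood, and $f^{(r)}$ for the $r$-th iterate of a map $f$. We identify $\Ff_p$ with $\{0,\ldots,p-1\}$.

\subsection{The canonical HS-derivation}
The canonical HS-derivation of $\Ff_p(t)$ is given by $\partial_n(t^i)=\binom{i}{n}t^{i-n}$. It extends uniquely to $K$. We put $D_m:=\partial_{p^m}$, so that $D_0=d/dt$.

For $q=p^r$, every $x\in K$ has a unique expression
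$$x=\sum_{i<q}\lambda_{q,i}(x)^q\,t^i .$$
We abbreviate $\lambda_{p,i}$ to $\lambda_i$. For $j\in\Zz$, the element $\lambda_0^{(r)}(y^qt^j)$ equals $yt^{j/q}$ if $q$ divides $j$, and $0$ otherwise. Hence
\begin{equation}\label{eqlambda}
\lambda_{q,i}(x)=\lambda_0^{(r)}(t^{-i}x).
\end{equation}
We have $\partial_{pn}(y^p)=\partial_n(y)^p$, and $\partial_n(y^p)=0$ if $p\nmid n$. So the Leibniz rule gives
\begin{gather}
\lambda_i(D_{m+1}x)=D_m(\lambda_i x),\label{eqshift}\\
D_m(x)=\sum_{i<q}\binom{i}{p^m}\lambda_{q,i}(x)^q\,t^{i-p^m}\qquad(q=p^{m+1}).\label{eqD}
\end{gather}

Let $\Ll_m$ be the language of rings with a constant $t$ and function symbols $D_0,\ldots,D_{m-1}$, and let $\Ll_\infty=\bigcup_m\Ll_m$. These languages do not depend on $p$.

\begin{fact}[Ershov, see \cite{De}]\label{ershov}
If $K'$ is separably closed of characteristic $p$ and $\{s\}$ is a $p$-basis of $K'$, then $(K',s)$ and $(K_p,t)$ are elementarily equivalent.
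\end{fact}

\begin{prop}\label{anyfield}
A finite system of $\Ll_m$-equations $(m\geqslant1)$ is solvable in $K_p$ if and only if it is solvable in some field extension of $\Ff_p(t)$ carrying a truncated iterative HS-derivation $(\partial_n)_{n<p^m}$ which extends the canonical one.
\end{prop}
\begin{proof}
Take a solution in such a field. By \cite[Theorem 1.1]{HK1}, the truncated HS-derivation expands to an iterative one. By \cite{Zi}, the resulting structure embeds in a separably closed field $K'$ with an iterative HS-derivation such that $[K':K'^p]=p$. Since $\partial_1(t)=1$, the set $\{t\}$ is a $p$-basis of $K'$. The maps $D_0,\ldots,D_{m-1}$ are given on $K'$ by \eqref{eqD}, so Fact \ref{ershov} yields a solution in $K_p$. The converse is trivial.
\end{proof}

\subsection{Families}
A \emph{family} is a sequence $X=(X_p)_p$ with $X_p\subseteq K_p^n$, where $n\geqslant 0$ is fixed. A family with $n=0$ is just a set of primes. Families of functions are identified with their graphs.

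\begin{definition}
A family is \emph{uniformly definable} if a single $\Ll_1$-formula defines $X_p$ for all $p$. It is \emph{Diophantine of level $m$} if a single existential $\Ll_m$-formula does so. It is \emph{Diophantine} if this holds for some $m$.
\end{definition}

\noindent
We call the equations
$$x=1,\qquad x=t,\qquad x+y=z,\qquad xy=z,\qquad D_j(x)=y$$
\emph{basic}. In a field, an inequation can be replaced by the existence of an inverse, and a disjunction by products. So every Diophantine family is a projection of a family given by a conjunction of basic equations, at the same level.

\begin{definition}
A \emph{system} is a finite list of basic $\Ll_0$-equations in consecutively numbered variables $x_0,x_1,\ldots$. It \emph{presents} $X_p\subseteq K_p^n$ if $X_p$ is the projection of its set of solutions in $K_p$ to the first $n$ coordinates. A family $X$ is \emph{polynomially presented} if some algorithm, given $p$, writes a system presenting $X_p$ in time $p^{O(1)}$. It is \emph{elementarily presented} if this can be done in Kalm\'ar elementary time.
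\end{definition}

\begin{remark}\label{easy}
The graph of $(\lambda_i)_{i<p}$ is presented by a system of size $p^{O(1)}$ expressing $x=\sum y_i^pt^i$. Likewise, by \eqref{eqD}, a Diophantine family of level $m\geqslant 1$ is presented in time $O(p^{cm})$, where the exponent $c$ is an absolute constant.
\end{remark}

\section{Uniform properties of HS-derivations}\label{secalg}
\noindent
We think of $x\in K$ as a code for the sequence $(\lambda_0x,\ldots,\lambda_{p-1}x)$. The aim of this section is to handle such codes by formulas which do not mention $p$.

\subsection{Frobenius and coefficients}
For $x,c\in K$ let $\ev(x,c):=\sum_{i<p}\lambda_i(x)c^i$.

\begin{lemma}\label{levelone}
The set $\Ff_p$ and the functions
$$x\mapsto x^p,\qquad \ev,\qquad i\mapsto t^i,\qquad (x,i)\mapsto\lambda_i(x)\qquad (i\in\Ff_p)$$
are Diophantine of level $1$.
\end{lemma}
\begin{proof}
The operator $\theta:=tD_0$ is multiplication by $i$ on $K^pt^i$. So $\theta^{(p)}=\theta$, and $\pi:=\id-\theta^{(p-1)}$ is the projection $x\mapsto\lambda_0(x)^p$. It is Diophantine of level $1$, because $y=\pi(x)$ if and only if $D_0y=0$ and $x-y\in\theta(K)$.

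For $x\neq0$ put $\ell(x)=\theta(x)/x$. The operator $\theta+\ell(x)=x^{-1}\circ\theta\circ x$ is equal to its own $p$-th iterate. By Jacobson's formula this iterate is $\theta+\ell(x)^p+\theta^{(p-1)}(\ell(x))$. Therefore $\ell(x)^p=\pi(\ell(x))$.

Suppose $D_0x\neq0$. Raising $x\ell(x)=(x+1)\ell(x+1)$ to the $p$-th power shows that $y=x^p$ satisfies
$$y\cdot\pi(\ell(x))=(y+1)\cdot\pi(\ell(x+1)).$$
This linear equation has only one solution, as $\ell(x)\neq\ell(x+1)$. An arbitrary $x$ is a difference of two elements outside $K^p$, since the additive group $K/K^p$ is infinite. This defines the Frobenius map, and with it $\Ff_p$ and $\lambda_0$.

For $c\in K$ the element $w=c^p/t$ is different from $1$, and
$$\lambda_0\Big(x\,\frac{w^p-1}{w-1}\Big)=\lambda_0\Big(\sum_{i,j<p}\lambda_i(x)^pc^{pj}t^{i-j}\Big)=\ev(x,c).$$
Finally, $t^i$ is the unique $y$ with $\theta y=iy$ and $\ev(y,1)=1$, and $\lambda_i(x)=\lambda_0(x/t^i)$.
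\end{proof}

\begin{cor}\label{Ddef}
Every $D_m$ is uniformly definable. Hence so is every family defined by an $\Ll_\infty$-formula.
\end{cor}
\begin{proof}
By \eqref{eqshift}, $y=D_{m+1}x$ if and only if $\lambda_iy=D_m(\lambda_ix)$ for all $i\in\Ff_p$.
\end{proof}

\subsection{Bounded quantifiers}
Let $x\odot y$ be the element with $\lambda_i(x\odot y)=\lambda_i(x)\lambda_i(y)$ for all $i<p$.

\begin{lemma}\label{hadamard}
The operation $\odot$ is Diophantine of level $2$.
\end{lemma}
\begin{proof}
Define $\varphi$ by $\lambda_i(\varphi(x))=\lambda_i(x)^p$. By \eqref{eqshift}, $D_1y=0$ if and only if all the $\lambda_i(y)$ are $p$-th powers. So $y=\varphi(x)$ if and only if $D_1y=0$ and $\ev(y,t)=x$. Writing $x_i=\lambda_i(x)$ and $y_j=\lambda_j(y)$, we have
$$\ev\big(\varphi^{(2)}(x),t^p/t\big)\cdot\varphi(y)=\sum_{i,j<p}(x_iy_j)^{p^2}\,t^{pi+j-i}.$$
Applying $\lambda_0$ leaves $\sum_i(x_iy_i)^pt^i=x\odot y$.
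\end{proof}

\noindent
For a family $X$, let $X^\sharp$ consist of the tuples $(x_1,\ldots,x_n)$ such that $(\lambda_ix_1,\ldots,\lambda_ix_n)\in X$ for all $i<p$.

\begin{prop}\label{sharp}
If $X$ is Diophantine of level $m\geqslant1$, then $X^\sharp$ is Diophantine of level $m+1$. Consequently, Diophantine families are closed under the quantifier $\forall i\in\Ff_p$.
\end{prop}
\begin{proof}
The map $x\mapsto(\lambda_ix)_{i<p}$ is a bijection from $K$ onto the set of all $p$-tuples in $K$. So $\sharp$ commutes with intersections and projections, and it suffices to treat the basic equations. Put $e=\sum_{i<p}t^i=(t^p-1)/(t-1)$. The five basic equations become
$$x=e,\qquad x=t^pe,\qquad x+y=z,\qquad x\odot y=z,\qquad D_{j+1}(x)=y,$$
and the first claim follows from Lemmas \ref{levelone} and \ref{hadamard}.

We have $\lambda_i(tD_0e)=i$ and $\lambda_i(a^pe)=a$. So $(i,a_1,\ldots,a_n)\in X$ for all $i\in\Ff_p$ if and only if $(tD_0e,a_1^pe,\ldots,a_n^pe)\in X^\sharp$.
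\end{proof}

\subsection{Long sequences and computations}
If $N=N(p)$ is a power of $p$, we put
$$T_N=\{t^i: 0\leqslant i<N\},\qquad \beta_N:K\times T_N\to K,\quad \beta_N(x,t^i)=\lambda_{N,i}(x).$$
Every function $T_N\to K$ has the form $\beta_N(x,\cdot)$. Let $N_0=p$ and $N_{h+1}=p^{N_h}$.

\begin{lemma}\label{arrays}
Fix $k\geqslant1$ and $h\geqslant 0$.
\begin{enumerate}
\item For $N=p^k$, the families $T_N$, $\{t^N\}$ and $\beta_N$ are Diophantine, and Diophantine families are closed under the quantifier $\forall u\in T_N$.
\item For $N=N_h$, the families $T_N$, $\{t^N\}$ and $\beta_N$ are uniformly definable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $T_N$ is the image of the Diophantine function
$$(i_0,\ldots,i_{k-1})\mapsto\prod_{j<k}(t^{i_j})^{p^j}$$
on $\Ff_p^k$. Now use \eqref{eqlambda}, Lemma \ref{levelone} and Proposition \ref{sharp}.

(2) The case $h=0$ follows from Lemma \ref{levelone}. Assume the claim for $N=N_h$. Through $\beta_N$ we can quantify over sequences of length $N$. The first index is $1$, the last is $t^N/t$, and the successor of an index $u$ is $tu$. So the $N$-fold composite of a uniformly definable binary relation on $K$ is uniformly definable.

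We apply this to three relations. The Frobenius map gives $t^{p^N}$. The relation ``$y'=y^pt^i$ for some $i\in\Ff_p$'', started at $y=1$, gives $T_{p^N}$. The map $\lambda_0$ gives $\beta_{p^N}$, by \eqref{eqlambda}.
\end{proof}

\begin{prop}\label{simulate}
A polynomially presented family is Diophantine. An elementarily presented family is uniformly definable.
\end{prop}
\begin{proof}
Let $\Sigma_p$ be the system presenting $X_p$. Let $\varepsilon(x,y,z)$ be one of the four shapes of basic $\Ll_0$-equations. There is a deterministic one-tape Turing machine $M_\varepsilon$ with the following behaviour. It starts in cell $0$ of a one-way tape on which the cells $p,a,b,c$ are marked, on four separate tracks. It computes $\Sigma_p$. It then looks for the last three marks, going only as far as the number of variables of $\Sigma_p$. It rejects unless it finds them and $\varepsilon(x_a,x_b,x_c)$ belongs to $\Sigma_p$.

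The running time is bounded in terms of $p$ alone. Choose $N$ larger than $p$, than the number of variables, and than the four running times. We may take $N=p^k$ in the first case and $N=N_h$ in the second, with $k$ or $h$ fixed. Write $\beta=\beta_N$.

Code the finitely many possible contents of a cell, including the state if the head is there, by distinct elements $1,t,t^2,\ldots$. Every $N\times N$ table of elements of $K$ has the form $\big(\beta(\beta(z,u),v)\big)_{u,v\in T_N}$ for some $z\in K$. Such a table is a rejecting computation on input $(p,a,b,c)$ if and only if the following hold.
\begin{itemize}
\item For each $v$, the entry $(1,v)$ is the one prescribed by which of the equalities $v=1$, $v=t^p$, $v=t^a$, $v=t^b$, $v=t^c$ are true.
\item For each $u$ with $tu\neq t^N$ and each $v$, the entry $(tu,v)$ results from the entries $(u,v/t)$, $(u,v)$, $(u,tv)$ by the rule of $M_\varepsilon$. A neighbour is omitted if $v=1$ or $tv=t^N$.
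\item Some entry carries the rejecting state.
\end{itemize}
These conditions are built from equations and inequations between entries and indices by conjunctions, disjunctions and quantifiers over $T_N$. By Lemma \ref{arrays}, the set $R_\varepsilon$ of triples $(t^a,t^b,t^c)\in T_N^3$ rejected by $M_\varepsilon$ is Diophantine, respectively uniformly definable.

Now $(y_0,\ldots,y_{n-1})\in X_p$ if and only if there is $x\in K$ such that $\beta(x,t^j)=y_j$ for $j<n$ and, for each of the four shapes $\varepsilon$,
$$\forall u,v,w\in T_N\ \Big[(u,v,w)\in R_\varepsilon\ \vee\ \varepsilon\big(\beta(x,u),\beta(x,v),\beta(x,w)\big)\Big].$$
One more application of Lemma \ref{arrays} finishes the proof.
\end{proof}

\subsection{Polynomial space}
A system of polynomial size can follow a computation of exponential length. The reason is that iterating $\lambda_0$ extracts coefficients from polynomials of very large degree.

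\begin{prop}\label{hard}
If ``$p\in S$'' is decidable in space $p^{O(1)}$, then $S$ is polynomially presented.
\end{prop}
\begin{proof}
A Turing machine working in space $s$ is simulated by a deterministic counter machine whose counters stay below $2^{O(s)}$ \cite{FMR}. Take such a machine for $S$, with $\nu$ counters. We may assume that it has a single accepting configuration, which is its own successor.

Choose $B=p^b$, with $b=p^{O(1)}$, larger than the number of states and than all counter values on input $p$. Reading the state and the counters as digits in base $B$, we identify configurations with integers $0\leqslant a<Q:=B^{\nu+1}$. Let $a_0$ be the initial configuration and $a_1$ the accepting one. Let $A$ be the $Q\times Q$ matrix over $\Ff_p$ with $A_{a,a'}=1$ if $a'$ is the successor of $a$, and $A_{a,a'}=0$ otherwise. Let $n$ be least with $2^n\geqslant Q$. By determinism, $(A^{2^n})_{a_0,a_1}$ is $1$ if $p\in S$ and $0$ if not. Put
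$$G_k(u,v)=\sum_{a,a'}(A^{2^k})_{a,a'}\,u^{-a}v^{a'}.$$

The function $G_0$ can be evaluated with $O(\log Q)$ field operations. Indeed, the configurations which have a successor in range split into a bounded number of boxes, on each of which $a'-a$ is constant. In a box the state is fixed, and each counter ranges over $\{0\}$, $[0,B-1]$, $[1,B-1]$ or $[0,B-2]$. The contribution of a box is therefore a monomial times a product of geometric sums. These are evaluated by repeated squaring, using $\sum_{c<B}z^c=(z-1)^{B-1}$.

Write $Q=p^r$ and put
$$w_i=t^{Q^i},\qquad \pi_k(x)=\lambda_0^{(rk)}(x)^{Q^k}.$$
On $\Ff_p[t,t^{-1}]$, the map $\pi_k$ deletes the monomials whose exponents are not divisible by $Q^k$. Now $G_{k+1}(u,v)$ is the constant term in $w$ of $G_k(u,w)G_k(w,v)$, and all exponents of $w$ in this product have absolute value less than $Q$. So for $i,j>k$ we get
$$G_{k+1}(w_i,w_j)=\pi_{k+1}\big(G_k(w_i,w_k)\,G_k(w_k,w_j)\big).$$
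This recursion computes the $O(n^3)$ elements $G_k(w_i,w_j)$ with $k\leqslant n$ and $k\leqslant i,j\leqslant n+1$. In the same way,
$$(A^{2^n})_{a_0,a_1}=\pi_{n+2}\big(w_n^{a_0}\,w_{n+1}^{-a_1}\,G_n(w_n,w_{n+1})\big).$$

Thus this matrix entry is obtained from $1$ and $t$ by an explicit sequence of $p^{O(1)}$ field operations and applications of $\lambda_0$. We write the sequence as a system (Remark \ref{easy}) and add the equation saying that the result is $1$. This system is solvable if and only if $p\in S$.
\end{proof}

\section{Solving equations over $K_p$}\label{secsolve}
\noindent
Let $\Omega$ be the algebraic closure of $K=K_p$, and let $x=(x_1,\ldots,x_n)$ with $n\geqslant1$. The zero set in $\Omega^n$ of a set $E$ of polynomials is denoted by $V(E)$. The degree of an equidimensional closed set is the sum of the degrees of its components.

A polynomial over $\Omega$ which vanishes at a $K$-point splits into several polynomials over $K$ which vanish there. We will apply this observation repeatedly. The difficulty is to keep all degrees singly exponential in $n$.

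\subsection{Hilbert functions}
For a closed set $X\subseteq\Omega^n$ and $F\in\{K,\Omega\}$, let $h_F(X,D)$ be the codimension, in the space of polynomials over $F$ of degree at most $D$, of the subspace of those vanishing on $X$. We use three known results.

\begin{fact}[\cite{Ch}]\label{chardin}
If $X$ has pure dimension $r$, then $h_\Omega(X,D)\leqslant\deg X\cdot\binom{D+r}{r}$.
\end{fact}

\begin{fact}[\cite{Ko}]\label{kollar}
Let $e_1,\ldots,e_l$ be polynomials over a field, in at most $n$ variables and of degree at most $d$, where $d\geqslant3$. If a polynomial $f$ vanishes at all their common zeros in the algebraic closure, then $f^s=\sum a_ie_i$ with $s\leqslant d^n$ and $\deg(a_ie_i)\leqslant(1+\deg f)d^n$.
\end{fact}

\begin{fact}[{\cite[\S3]{SS}}]\label{bezoutian}
Let $B=L[y_1,\ldots,y_c]/(f_1,\ldots,f_c)$ be finite over a field $L$. Write $f_i(y)-f_i(y')=\sum_ja_{ij}(y,y')(y_j-y'_j)$ and $\Delta=\det(a_{ij})$. Then the image of $\Delta$ in $B\otimes_LB$ induces a bijection $\Hom_L(B,L)\to B$.
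\end{fact}

\noindent
The next lemma is an instance of the lower bounds of \cite{CP}. We include a proof, because non-reduced schemes are essential here.

\begin{lemma}\label{hilbert}
Let $E\subseteq K[x]$ consist of polynomials of degree at most $d$, where $d\geqslant1$. Let $X$ be a union of $r$-dimensional irreducible components of $V(E)$, none of which has a dense set of $K$-points. Then for $D\geqslant4n^2d$ we have
$$h_K(X,D)\geqslant\frac32\,\deg X\cdot\binom{D+r}{r}.$$
\end{lemma}
\begin{proof}
We may assume that $X$ is non-empty. Give $X$ its reduced structure over $K$, and let $Y$ be its base change to $\Omega$. Then $h_K(X,\cdot)$ is the affine Hilbert function of $Y$. A geometrically reduced variety over the separably closed field $K$ has a dense set of $K$-points. So $Y$ is non-reduced at each of its generic points, and $\deg Y\geqslant2\deg X$.

Put $c=n-r$ and take general linear combinations $f_1,\ldots,f_c$ of $E$. The components of $X$ are components of $V(f_1,\ldots,f_c)$. After a general linear change of coordinates, the projection of $Y$ to the first $r$ coordinates is finite, of generic degree $\deg Y$. Let $L=\Omega(x_1,\ldots,x_r)$, and let $y$ denote the remaining variables. Let $B$ be the product of the local rings of $L[y]/(f_1,\ldots,f_c)$ at its isolated points. The coordinate ring of the generic fibre $Y_L$ is a quotient of $B$.

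We claim that $B$ is spanned over $L$ by monomials of degree at most $nd$. We have $B=L[y,z]/(f_1,\ldots,f_c,gz-1)$ for a suitable $g\in L[y]$. For this presentation, the matrix in Fact \ref{bezoutian} can be taken block triangular, with determinant $\Delta(y,y')g(y')$, where $\Delta$ is formed from $f_1,\ldots,f_c$. Applying linear forms in the primed variables therefore produces all of $B$. We can choose $\Delta$ of degree at most $c(d-1)$, which proves the claim.

Hence there are $\deg Y$ monomials of degree at most $nd$ which are linearly independent over $\Omega[x_1,\ldots,x_r]$ in the coordinate ring of $Y$. Multiplying them by monomials in $x_1,\ldots,x_r$, we get
$$h_K(X,D)\geqslant2\deg X\cdot\binom{D-nd+r}{r}\geqslant2\deg X\cdot\Big(1-\frac{nd}{D}\Big)^r\binom{D+r}{r}.$$
Finally, $(1-nd/D)^r\geqslant1-n^2d/D\geqslant3/4$.
\end{proof}

\subsection{Splitting}\label{secsplit}
Put $d_{n+1}=3$ and $d_r=4n^2d_{r+1}$ for $r=n,\ldots,0$. Let $Q$ be the least power of $p$ with $Q\geqslant d_0^n$.

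\begin{definition}
Let $0\leqslant r\leqslant n$. Let $(E,H)$ be a pair of finite lists in $K[x]$. Put $U=V(E)\setminus V(H)$, and let $X$ be the union of the $r$-dimensional components of the closure of $U$. We call $(E,H)$ a \emph{piece of rank $r$} if:
\begin{itemize}
\item $\dim U\leqslant r$;
\item the members of $E$ have degree at most $d_r$;
\item $X$ is a union of components of the zero set of some polynomials over $K$ of degree at most $d_{r+1}$.
\end{itemize}
The rank is part of the data, and $X$ may be empty. The piece is \emph{empty} if $U$ is.
\end{definition}

\noindent
Given such a piece, let $N$ be the space of polynomials over $\Omega$ of degree at most $d_r$ which vanish on $X$. We first show that $N$ can be found by linear algebra over $K$.

For a set $\sigma$ of $r$ coordinates, let $X_\sigma$ be the union of the components of $X$ which dominate $\Aa^\sigma$. These are exactly the components of $V(E)$ which dominate $\Aa^\sigma$ and are not contained in $V(H)$. Also $X=\bigcup_\sigma X_\sigma$.

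Let $g=\sum_\mu c_\mu\mu$, where $\mu$ runs over the monomials of degree at most $d_r$. By Fact \ref{kollar} over $\Omega(x_\sigma)$, the polynomial $g$ vanishes on $X_\sigma$ if and only if, for all $h\in H$,
\begin{equation}\label{eqlinear}
\sum_\mu c_\mu^Q\,(\mu h)^Q\ \in\ \operatorname{span}_{\Omega(x_\sigma)}\big\{x^\alpha e:\ e\in E,\ |\alpha|\leqslant Q(1+2d_r+2\deg h)\big\}.
\end{equation}
Here $x^\alpha$ is a monomial in the variables outside $\sigma$. The span in \eqref{eqlinear} is cut out by linear forms with coefficients in $K[x_\sigma]$. Applying these forms and expanding in $x_\sigma$, for all $\sigma$ and $h$, we obtain a linear system over $K$ for the vector $(c_\mu^Q)_\mu$.

Let $b=(b_\mu)_\mu$ run over a basis of the solutions of this system in $K$. The polynomials $g_b=\sum_\mu b_\mu^{1/Q}\mu$ form a basis of $N$. They satisfy $g_b^Q\in K[x]$ and
\begin{equation}\label{eqcomp}
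g_b=\sum_{i<Q}t^{i/Q}g_{b,i},\qquad\text{where}\quad g_{b,i}=\sum_\mu\lambda_{Q,i}(b_\mu)\,\mu\in K[x].
\end{equation}
Let $G$ be the list of all the $g_{b,i}$. We define two \emph{successors} of $(E,H)$:
$$(E\cup G,\ H)\qquad\text{and}\qquad\big(E,\ (g_b^Qh)_{b,\,h\in H}\big).$$
Their sets are $U'=U\cap V(G)$ and $U''=U\setminus V(N)$.

\begin{lemma}\label{split}
The first successor is a piece of rank $r$. The second is a piece of rank $r-1$, or is empty if $r=0$. Moreover:
\begin{enumerate}
\item $U(K)=U'(K)\cup U''(K)$.
\item If $X=\emptyset$, then $U'=\emptyset$.
\item If $U(K)=\emptyset$, then the set $X'$ attached to the first successor satisfies $\deg X'\leqslant\frac23\deg X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X'$ is the union of those components of $X$ on which $G$ vanishes, and $G$ has degree at most $d_r$. So the first successor has rank $r$. The set $U''$ is open in $V(E)$ and disjoint from $X$. So it has dimension less than $r$, and the components of its closure are components of $V(E)$. This gives the claim about the second successor.

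The elements $t^{i/Q}$, $i<Q$, are linearly independent over $K$. By \eqref{eqcomp}, the sets $V(N)$ and $V(G)$ have the same $K$-points, which proves (1). If $X=\emptyset$, then $1\in N$, so $V(G)=\emptyset$. This is (2).

For (3), note that \eqref{eqcomp} gives $\dim_K\operatorname{span}_KG\geqslant\dim_\Omega N$. Hence $h_K(X',d_r)\leqslant h_\Omega(X,d_r)$. Each component of $X$ meets $U$ in a dense open set, so none has a dense set of $K$-points. Lemma \ref{hilbert} with $d=d_{r+1}$ and Fact \ref{chardin} now give $\frac32\deg X'\leqslant\deg X$.
\end{proof}

\noindent
Let $l$ be least with $(2/3)^ld_0^n<1$, and put $\delta=(n+1)(l+1)$. Then $\delta=n^{O(1)}$.

\begin{cor}\label{tree}
Let $E\subseteq K[x]$ be a finite list of polynomials of degree at most $2$. Start with the piece $(E,\{1\})$ of rank $n$ and take successors repeatedly, discarding empty pieces. Then $V(E)$ has a $K$-point if and only if some non-empty piece is reached in $\delta$ steps.
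\end{cor}
\begin{proof}
By Lemma \ref{split}(1), a $K$-point survives along some branch. Suppose that there is no $K$-point. By B\'ezout's inequality, $\deg X\leqslant d_0^n$ for every piece. By Lemma \ref{split}(3), we have $X=\emptyset$ after $l$ consecutive passages to the first successor. So by Lemma \ref{split}(2), within any $l+1$ steps either the rank drops or the piece becomes empty. There are only $n+1$ ranks.
\end{proof}

\subsection{The cost of the procedure}

\begin{prop}\label{pspace}
Given $p$ and a system $\Sigma$, one can decide whether $\Sigma$ is solvable in $K_p$ using space polynomial in $s:=p+\operatorname{length}(\Sigma)$.
\end{prop}
\begin{proof}
We run the procedure of Corollary \ref{tree} with all coefficients in $\Ff_p[t]$. This is possible because Cramer's rule gives bases of kernels whose entries are minors, and because the maps $\lambda_{Q,i}$ preserve $\Ff_p[t]$.

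We first bound the size of the data. We have $Q\leqslant2^{s^{O(1)}}$. The degree of $E$ in $x$ is at most $d_0$, and that of $H$ is at most $\delta Qd_0$. So a single number $M=2^{s^{O(1)}}$ bounds the number of monomials in $x$ of the degrees occurring in \eqref{eqlinear}, at all steps.

One step involves two rounds of kernel computations, both with minors of order at most $M$. It therefore multiplies the degree in $t$ by at most $QM^2$. It adds at most $QM$ members to $E$, and it multiplies the length of $H$ by at most $M$. After at most $\delta$ steps, all lists and matrices still have size $2^{s^{O(1)}}$ when written densely.

A step consists of multiplying polynomials, raising them to the $Q$-th power, rearranging coefficients, and computing ranks and minors of matrices over $\Ff_p[t,x_\sigma]$. Independent rows and columns are selected by comparing the ranks of initial segments. Emptiness of a piece is also a rank computation, by Fact \ref{kollar}. Kronecker substitution reduces ranks and minors to matrices over $\Ff_p[t]$, still of size $2^{s^{O(1)}}$. These are computed by uniform circuits of polynomial size and polylogarithmic depth \cite{Be,Mu,BCP}, and hence in polylogarithmic space \cite{Bo}.

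Thus each bit of a successor can be computed from the bits of its parent in space $s^{O(1)}$. We never store a piece, but recompute its bits whenever they are needed. A branch of length $\delta$ then costs space $\delta\cdot s^{O(1)}$, and we examine the $2^\delta$ branches one after another.
\end{proof}

\begin{prop}\label{complement}
Given $p$ and a system presenting $Z\subseteq K_p^k$, one can write a system presenting $K_p^k\setminus Z$ in time bounded by a tower of exponentials in $p$ and the length of the system. The height of this tower is an absolute constant.
\end{prop}
\begin{proof}
Regard the first $k$ variables as parameters $a\in K^k$, and apply Corollary \ref{tree} to the remaining ones, adding a dummy variable if there are none. The procedure handles elements of $K$ only through ring operations, the maps $\lambda_i$ and tests for zero, starting from $1$, $t$ and $a$.

The bounds on degrees in $x$ and on lengths of lists from the previous proof do not depend on the coefficients. So the number of operations is at most doubly exponential in a polynomial of $p$ and the length of the system, even if all minors are expanded naively. A run is determined by the outcomes of its tests. We can therefore list, within one more exponential, all the formal runs which end with the answer ``no $K$-point''.

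Each such run is followed exactly for those $a$ which satisfy an explicit conjunction of equations and inequations between terms in $a$, $t$ and the $\lambda_i$. The complement of $Z$ is defined by the disjunction of these conjunctions. We turn this disjunction into a system as in Section \ref{secdef}, at the cost of at most one further exponential.
\end{proof}

\section{Definable sets of primes}\label{secmain}

\begin{theorem}\label{families}
Let $X$ be a family.
\begin{enumerate}
\item $X$ is uniformly definable if and only if it is elementarily presented.
\item $X$ is Diophantine if and only if it is polynomially presented.
\end{enumerate}
\end{theorem}
\begin{proof}
Both ``if'' parts are Proposition \ref{simulate}. The ``only if'' part of (2) is Remark \ref{easy}. In particular, atomic formulas define elementarily presented families. Such families are clearly closed under intersections and projections, and they are closed under complements by Proposition \ref{complement}. Induction on formulas completes the proof of (1).
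\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An elementary set of primes is elementarily presented: decide whether $p\in S$, and write a fixed solvable or a fixed unsolvable system accordingly. Conversely, an elementarily presented set of primes is elementary by Proposition \ref{pspace}. So Theorem \ref{families}(1) proves part (1) for $\Ll_1$-sentences.

It remains to remove the constant $t$. If $D_0(s)=1$, then $\{s\}$ is a $p$-basis of $K_p$ and $D_0=d/ds$. By Fact \ref{ershov} and \eqref{eqD}, an $\Ll_1$-sentence $\psi(t)$ is therefore equivalent in every $K_p$ to $\exists s\,(D_0(s)=1\wedge\psi(s))$.

By Propositions \ref{hard} and \ref{pspace}, a set of primes is polynomially presented if and only if it is decidable in space $p^{O(1)}$. Part (2) now follows from Theorem \ref{families}(2).
\end{proof}

\begin{cor}
For every finite system of $\Ll_\infty$-equations there is another one such that, for each $p$, exactly one of the two is solvable in $K_p$.
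\end{cor}
\begin{proof}
The sets decidable in space $p^{O(1)}$ are closed under complement.
\end{proof}

\noindent
For a fixed $p$, formula \eqref{eqD} defines every $D_m$ existentially, and the theory of $K_p$ is model complete. Neither statement holds uniformly in $p$.

\begin{cor}\label{nouniform}
\begin{enumerate}
\item For $m\geqslant1$, the function $D_m$ is uniformly definable, but it is not Diophantine of level $m$.
\item For every $k$, some set of primes is defined by an $\Ll_1$-sentence but by no prenex $\Ll_\infty$-sentence with $k$ blocks of quantifiers.
\end{enumerate}
\end{cor}
\begin{proof}
We use the space and time hierarchy theorems. They hold for sets of primes, since one can diagonalize at the $j$-th prime instead of at the integer $j$.

(1) The first assertion is Corollary \ref{Ddef}. Suppose that $D_m$ has level $m$. Then every family of level $m+1$ has level $m$, so by Proposition \ref{sharp} the families of level $m$ are closed under $\sharp$. By \eqref{eqshift}, applying $\sharp$ to the graph of $D_j$ gives the graph of $D_{j+1}$. Hence all the $D_j$, and all Diophantine families, have level $m$.

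By Theorem \ref{main}(2), Remark \ref{easy} and Proposition \ref{pspace}, there is then a single $C$ such that every set of primes decidable in space $p^{O(1)}$ is decidable in space $O(p^C)$. This contradicts the space hierarchy theorem.

(2) A sentence with $k$ blocks needs at most $2k$ applications of Proposition \ref{complement}. So the set it defines is decidable, for large $p$, in time bounded by a tower whose height depends only on $k$. By the time hierarchy theorem, some elementary set of primes is not of this kind, and Theorem \ref{main}(1) applies to it.
\end{proof}

\section{Other fields and group laws}\label{secother}
\noindent
The results carry over to the multiplicative group law studied in \cite{HK1}. Its canonical HS-derivation comes from the substitution $t\mapsto t+(1+t)X$, so it equals $((1+t)^n\partial_n)_n$. Its first term and $D_0$ are defined from each other by an equation. Lemma \ref{levelone} then provides the factors $(1+t)^{p^m}$. Hence the two HS-derivations have the same uniformly definable families, and the same Diophantine families at each level.

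Section \ref{secalg} uses only the fact that $\{t\}$ is a $p$-basis of $K$. So all the sets of primes in Theorem \ref{main} are also defined, by $\Ll_1$-sentences and by systems of $\Ll_\infty$-equations respectively, in the fields $\Ff_p((t))$. We have no matching upper bound there, since Section \ref{secsolve} needs a separably closed field. To our knowledge, even the decidability of the theory of a single field $\Ff_p((t))$ is open.

Finally, the proof of Corollary \ref{nouniform}(1) shows that no fixed truncation level gives all the sets in Theorem \ref{main}(2). We have not determined the individual levels. The first level is the case of ordinary algebraic differential equations.

\begin{question}
Which sets of primes are Diophantine of level $1$?
\end{question}

\end{document}
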